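\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\def\N{\mathbb N}
\def\X{\mathcal X}
\def\G{\mathcal G}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\U{\mathcal U}
\DeclareMathOperator{\Forb}{Forb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{A Tree-Width Threshold for Universal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a finite graph of tree-width at least $5$. We prove that there is no topological minor-universal graph among the countable graphs without $X$ as a minor, nor among those without $X$ as a topological minor. This was known for non-planar $X$. For minors the bound $5$ is best possible: we construct a universal graph with no octahedron minor. We also show that a countable graph containing all subcubic graphs as subgraphs contains subdivisions of all finite cliques. Hence forbidding finite topological minors of minimum degree at least $3$ never leaves a universal graph unless one of the forbidden graphs is cubic.
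\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are countable. A member $\Gamma$ of a class $\G$ is \emph{topological minor-universal} in $\G$ if every graph of $\G$ is a topological minor of $\Gamma$. The stronger notions of \emph{subgraph-} and \emph{induced subgraph-universality} and the weaker notion of \emph{minor-universality} are defined in the same way. We study which forbidden minors and topological minors allow a topological minor-universal graph.

The planar graphs have no subgraph-universal member, as Pach \cite{pach} showed, but Diestel and K\"uhn \cite{diestelkuhn} found a minor-universal one. Krill \cite{krill} and Lehner \cite{lehner} proved independently that they have no topological minor-universal member. Krill deduced this from a general equivalence:

\begin{theorem}[\cite{krill}]\label{equivalence}
Let $\X$ be a class of finite graphs of minimum degree at least $3$. Among the graphs with no topological minor in $\X$ there is a topological minor-universal graph if and only if there is a subgraph-universal graph.
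\end{theorem}

This does not say when such graphs exist. Krill asked for which finite connected $X$ the graphs without $X$ as a topological minor have a topological minor-universal member, and he settled the case of subdivided stars. Extending a result of Huynh, Mohar, \v{S}\'amal, Thomassen and Wood \cite{huynh}, Lehner \cite{lehner} showed that a graph containing all planar graphs as topological minors contains all finite cliques as topological minors. So the answer is negative for non-planar $X$, and the same holds if $X$ is forbidden as a minor.

For planar $X$, there are induced subgraph-universal $X$-minor-free graphs when $X$ is $K^4$ \cite{dhv}, a cycle or a wheel \cite{wheels}. Krill \cite[Conjecture 1.2]{wheels} conjectured that they exist for every connected planar $X$. Read literally, this fails for the claw with all edges subdivided once, by \cite[Theorem 1.4]{krill}, but one might hope that the exceptions are degenerate graphs of this kind. Our main result shows that they are not:

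\begin{theorem}\label{main}
Let $X$ be any finite graph of tree-width at least $5$. Then there is no topological minor-universal graph
\begin{itemize}
\item[(1)] in the class of graphs without $X$ as a minor, nor
\item[(2)] in the class of graphs without $X$ as a topological minor.
\end{itemize}
\end{theorem}

No assumption on degrees or connectivity is needed. For example, the conjecture fails for the $n\times n$ grid whenever $n\geq5$, and for every $5$-connected planar graph. The octahedron has tree-width $4$, so the next result shows that the bound in (1) is optimal.

\begin{theorem}\label{octahedron}
There is an induced subgraph-universal graph in the class of graphs without the octahedron $K_{2,2,2}$ as a minor.
\end{theorem}

Lehner \cite{lehnernote} proved that a graph containing all connected subcubic graphs as subgraphs has unbounded degree. On the way to Theorem \ref{main}(2) we show that such a graph even contains subdivisions of all finite cliques (Theorem \ref{subcubic}). This decides Theorem \ref{equivalence} whenever no forbidden graph is cubic:

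\begin{theorem}\label{noncubic}
Let $\X$ be a non-empty class of finite graphs of minimum degree at least $3$, none of which is cubic. Then the graphs with no topological minor in $\X$ have no topological minor-universal member.
\end{theorem}

This applies to every wheel other than $K^4$, in contrast to the result of \cite{wheels} for minors. Our proofs give the following answer to Krill's question under the degree hypothesis of Theorem \ref{equivalence}.

\begin{corollary}\label{summary}
Let $X$ be a finite graph of minimum degree at least $3$. If the graphs without $X$ as a topological minor have a topological minor-universal member, then $X$ is cubic, planar and of tree-width at most $4$.
\end{corollary}

We do not obtain a complete characterisation, and the subdivided claw shows that small tree-width is not sufficient for the existence of a universal graph. The bound in Theorem \ref{main}(2) cannot be lowered to $3$, because of $K^4$. We leave one value open:

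\begin{question}
Does Theorem \ref{main}(2) hold for all $X$ of tree-width $4$?
\end{question}

\section{Preliminaries}

We write $G\leq H$, $G\unlhd H$ and $G\preccurlyeq H$ if $G$ is isomorphic to a subgraph of $H$, is a topological minor of $H$, and is a minor of $H$, respectively. As in \cite{krill}, $\Forb(X;\unlhd)$ and $\Forb(X;\preccurlyeq)$ are the classes of graphs not containing $X$ in the given sense, and \emph{$\unlhd$-universal} means topological minor-universal. A graph is \emph{subcubic} if its maximum degree is at most $3$. For finite subcubic $X$ the two classes coincide.

Let $G^\parallel$ arise from $G$ by replacing each edge with infinitely many independent paths of length $2$. Let $\Gamma^\infty$ be the graph on $V(\Gamma)$ in which two vertices are adjacent if $\Gamma$ has infinitely many independent paths between them. The following observations come from Krill's proof of Theorem \ref{equivalence}; the graphs $G^\parallel$ are also used in \cite{lehner}.

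\begin{lemma}\label{thick}
\begin{itemize}
\item[(1)] A topological embedding of $G^\parallel$ in $\Gamma$ restricts to an embedding of $G$ in $\Gamma^\infty$.
\item[(2)] The edges of a finite graph $H\subseteq\Gamma^\infty$ can be replaced by independent paths in $\Gamma$ of length at least $2$ whose inner vertices avoid $V(H)$ and any given finite set.
\item[(3)] If $X$ has minimum degree at least $3$, then every subdivision of $X$ in $G^\parallel$ becomes a subdivision of $X$ in $G$ when the vertices outside $V(G)$ are suppressed.
\end{itemize}
\end{lemma}

Four distinct vertices $a,b,c,d$ have three \emph{pairings} $ab|cd$, $ac|bd$ and $ad|bc$. A graph \emph{links} $ab|cd$ if it contains an $a$--$b$ path and a $c$--$d$ path which are disjoint. A graph drawn in a disc with $a,b,c,d$ on the boundary in this order does not link $ac|bd$. We need the converse, and a linking theorem for clique minors.

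\begin{theorem}[\cite{seymour,thomassen}]\label{twopaths}
Let $G$ be a finite graph and $a,b,c,d$ distinct vertices such that, for every set $Z$ of at most three vertices, each component of $G-Z$ contains one of them. If $G$ does not link $ac|bd$, then $G$ can be drawn in a disc with $a,b,c,d$ on the boundary in this order.
\end{theorem}

\begin{theorem}[{\cite[Section 5]{gm13}}]\label{cliquelink}
Let $Z$ be a set of $2k$ vertices in a finite graph $G$, and consider a clique minor of $G$ with at least $3k$ branch sets. Suppose that no branch set is separated from $Z$ by fewer than $2k$ vertices outside that branch set. Then for every partition of $Z$ into pairs there are $k$ disjoint paths joining these pairs.
\end{theorem}

\begin{lemma}\label{tree}
Let $R$ be a subtree of a finite planar graph $G$ with exactly four leaves, and let $R^\circ$ be the set of its other vertices. Then some pairing of the leaves is linked neither in $R$ nor in $G-R^\circ$.
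\end{lemma}

\begin{proof}
Draw $G$ on the sphere. A closed curve running closely around $R$ and through its leaves bounds two discs. One contains $R$ and the other contains $G-R^\circ$.
\end{proof}

\section{Forbidden Topological Minors that are not Cubic}

Call a connected subcubic graph \emph{$\ell$-sparse} if any two of its vertices of degree $3$ have distance at least $\ell$.

\begin{theorem}\label{subcubic}
Let $\ell\in\N$. If $G\leq\Gamma$ for all $\ell$-sparse graphs $G$, then $K^n\unlhd\Gamma$ for all $n\in\N$.
\end{theorem}

The idea is that without a subdivided $K^n$, the graph $\Gamma$ looks like a graph of bounded degree from inside each copy of a suitable $G$. It then has room for only exponentially many matchings.

\begin{proof}
Let $\ell,n\geq2$ and suppose that $K^n\not\unlhd\Gamma$. Let $S$ be the hexagonal lattice with each edge replaced by a path of length $2\ell$. Fix a ray $p_0p_1\ldots$ in $S$ that starts at a vertex of degree $3$, and call $p_\ell,p_{3\ell},p_{5\ell},\ldots$ \emph{ports}. For a set $M$ of disjoint pairs of ports, let $S_M$ arise from $S$ by joining each pair by a new path of length $\ell$. Then $S_M$ is $\ell$-sparse.

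Put $s:=n^2$. Deleting fewer than $s$ vertices from $S$ leaves one infinite component and a bounded number of other vertices. Hence there is a constant $c\geq 1$, independent of $M$, such that
\begin{itemize}
\item[$(*)$] if $|Z|<s$, then one component of $S_M-Z$ contains all but at most $c$ vertices of $S_M$.
\end{itemize}
Let $m:=2n^2+c$. Take $m$ disjoint subpaths of the ray with $m-1$ ports each, and pair these ports so that any two of the subpaths become joined. Call this set of pairs $M_0$. It yields a finite subgraph $A$ of $S_{M_0}$ with a $K^m$ minor, whose branch sets we fix.

Consider an embedding $\psi$ of $A$ in $\Gamma$, and regard the branch sets as subsets of $V(\Gamma)$ via $\psi$. A vertex $y$ of $\Gamma$ is \emph{enclosed} if there is a set $Z_y$ of fewer than $s$ other vertices such that the component $R_y$ of $\Gamma-Z_y$ containing $y$ includes no branch set. Fix $Z_y$ for each enclosed $y$, and let $Y_\psi$ be the set of vertices that are not enclosed. A \emph{$\psi$-copy} is the image of an embedding of some $S_M$ with $M\supseteq M_0$ that extends $\psi$.

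\step{Claim 1:} $|Y_\psi|<n$.

\step{Proof of Claim 1:} We use a standard splitting argument, cf.\ \cite{grohemarx}. Suppose that $y_1,\ldots,y_n\in Y_\psi$ are distinct. Form $\Gamma'$ by replacing each $y_i$ with $n-1$ new vertices, its twins, each adjacent to all of $N(y_i)\setminus\{y_1,\ldots,y_n\}$. At least $m-n\geq\frac32n(n-1)$ branch sets avoid $y_1,\ldots,y_n$. Let $B$ be one of them.

Suppose that a set $Z$ of fewer than $n(n-1)$ vertices outside $B$ separates the twins from $B$ in $\Gamma'$. Some twin of some $y_i$ is not in $Z$. Then the non-twins in $Z$ and the $y_j$ with $j\neq i$ separate $y_i$ from $B$ in $\Gamma$. As any two branch sets are adjacent, they show that $y_i$ is enclosed, a contradiction.

By Menger's theorem there are therefore $n(n-1)$ paths from the twins to $B$ which are disjoint outside $B$. These paths, for all $B$, lie in a finite subgraph of $\Gamma'$ together with the clique minor. There Theorem \ref{cliquelink} provides disjoint paths joining a twin of $y_i$ to a twin of $y_j$ for all $i<j$. Thus $K^n\unlhd\Gamma$, a contradiction. \hfill$\Box$

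\step{Claim 2:} Let $y$ be enclosed. Every $\psi$-copy has at most $c$ vertices in $R_y$, and at most $cs^r$ vertices within distance $r$ of $y$ in $\Gamma-Y_\psi$.

\step{Proof of Claim 2:} More than $c$ branch sets avoid $Z_y$. So the large component given by $(*)$ meets one of them and hence avoids $R_y$. This proves the first assertion. A path from $y$ in $\Gamma-Y_\psi$ stays in $R_y$ or meets an enclosed vertex of $Z_y$. By induction on $r$, the ball of radius $r$ is thus covered by at most $s^r$ sets $R_{y'}$. \hfill$\Box$

\smallskip
Now fix a triple $(\psi,i,y)$ with $i\in\N$ and $y$ enclosed for $\psi$. Let $\Pi$ consist of $2k$ consecutive ports, the first of which is fixed and comes after $p_i$ and the ports of $M_0$. A partition $M'$ of $\Pi$ into pairs is \emph{feasible} if for some $M\supseteq M_0\cup M'$ there is an embedding $\varphi$ of $S_M$ in $\Gamma$ that extends $\psi$, maps $p_i$ to $y$, and maps the ray $p_ip_{i+1}\ldots$ and the paths added for $M'$ into $\Gamma-Y_\psi$.

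\step{Claim 3:} If $k$ is large, then some $M'$ is not feasible.

\step{Proof of Claim 3:} Let $p_N$ be the last port of $\Pi$, so $N=O(k)$. Given $\varphi$, put $i_0:=i$ and let $i_{t+1}$ be the least $j>i_t$ with $\varphi(p_j)\in Z_{\varphi(p_{i_t})}$. By Claim 2 it exists and $i_{t+1}\leq i_t+c$. The \emph{trace} of $\varphi$ is the list of pairs $(i_t,\varphi(p_{i_t}))$ with $i_t\leq N$. There are at most $s^N$ traces: each index in turn is either skipped or receives one of fewer than $s$ vertices.

Fix a trace. Assign to each port $p_j\in\Pi$ the vertex $\varphi(p_{i_t})$ for the largest $i_t\leq j$. Each vertex is assigned to at most $c$ ports, and all assigned vertices lie in one $\psi$-copy. If two ports are paired in a feasible partition with this trace, then their assigned vertices have distance at most $2c+\ell$ in $\Gamma-Y_\psi$. By Claim 2, each port therefore has at most $C:=c^2s^{2c+\ell}$ possible partners. So at most $s^NC^{2k}$ partitions are feasible, out of at least $k!$. \hfill$\Box$

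\smallskip
List the countably many triples $(\psi,i,y)$ so that each occurs infinitely often. By Claim 3 we can choose disjoint sets $\Pi_1,\Pi_2,\ldots$ of ports and partitions $M_j$ of $\Pi_j$ such that $M_j$ is not feasible for the $j$th triple. Let $M:=\bigcup_{j\geq0}M_j$, let $\varphi$ embed $S_M$ in $\Gamma$, and let $\psi$ be its restriction to $A$. Since $Y_\psi$ is finite, it is avoided by the image of some ray $p_ip_{i+1}\ldots$ and by the images of the paths added for $M_j$, for all large $j$. For some such $j$, the $j$th triple is $(\psi,i,\varphi(p_i))$. Then $M_j$ is feasible for it, a contradiction.
\end{proof}

\begin{corollary}\label{sparse}
If $\Gamma$ contains $G^\parallel$ as a topological minor for all $\ell$-sparse $G$, then it contains every finite graph as a topological minor.
\end{corollary}

\begin{proof}
Apply Theorem \ref{subcubic} to $\Gamma^\infty$ and use Lemma \ref{thick}(1) and (2).
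\end{proof}

\begin{proof}[Proof of Theorem \ref{noncubic}]
By Lemma \ref{thick}(3), the class contains $G^\parallel$ for every subcubic $G$. By Corollary \ref{sparse}, a $\unlhd$-universal member would contain the graphs in $\X$ as topological minors.
\end{proof}

\section{Forbidden Minors -- A Positive Result}

In this section we prove Theorem \ref{octahedron}. We follow the plan that Krill \cite{wheels} used for wheels, with separators of size $3$ in place of $2$. Write $O:=K_{2,2,2}$ and view $O$ as a $4$-cycle with two further vertices, the \emph{hubs}, adjacent to all of the cycle. As $O$ is $4$-connected, gluing $O$-minor-free graphs along cliques of size at most $3$ creates no $O$ minor.

The \emph{combined degree} of an end is its maximum number of disjoint rays plus the number of vertices dominating it. We use two decomposition theorems.

\begin{theorem}[{\cite[Theorems 1 and 2]{ajkp}}]\label{linked}
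Every countable graph $G$ has a rooted tree-decomposition into finite parts with the following properties. For each edge $e$ of the tree, the vertices that occur only in parts above $e$ form a non-empty connected set $C_e$ whose neighbourhood is the adhesion set $V_e$. Along each ray of the tree, $\liminf|V_e|$ is the combined degree of an end of $G$.
\end{theorem}

\begin{theorem}[\cite{richter}, see also \cite{wheels}]\label{tutte}
Every graph $G$ has a tree-decomposition of adhesion at most $2$ whose torsos are minors of $G$ and are finite or $3$-connected.
\end{theorem}

\begin{lemma}\label{ends}
A graph with an end of combined degree at least $4$ has an $O$ minor.
\end{lemma}

\begin{proof}
Choose four disjoint objects, each a ray in the end or a vertex dominating it, and at least one of them a ray. Call two objects adjacent if they are joined by infinitely many paths that avoid the other two objects and are disjoint except at a chosen dominating vertex. The rays span a connected graph, and each dominating vertex is adjacent to a ray. So there is a spanning tree on the four objects whose inner nodes are rays. Contract the rays that are its leaves to single vertices.

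If the tree is a star, we obtain as a minor a path $t_0t_1t_2t_3$ with three vertices $x,y,z$ adjacent to all of it. Take hubs $x,y$ and the cycle $t_1,t_2,t_3,\{z,t_0\}$.

If the tree is a path, we obtain as a minor a ladder with sides $t_0\ldots t_4$ and $s_0\ldots s_4$, together with a vertex $x$ adjacent to all $t_i$ and a vertex $y$ adjacent to all $s_i$. Take hubs $x$ and $\{s_1,s_2,s_3\}$ and the cycle $t_1,t_2,t_3,\{t_4,s_4,y,s_0,t_0\}$.
\end{proof}

Let $\U$ be the class of graphs with a tree-decomposition into finite $O$-minor-free parts whose adhesion sets are cliques of size at most $3$. Its members are $O$-minor-free.

\begin{lemma}\label{intoU}
Every $O$-minor-free graph $G$ is a spanning subgraph of a member of $\U$.
\end{lemma}

\begin{proof}
The class $\U$ is closed under gluing along cliques of size at most $2$ in a tree-like way. By Theorem \ref{tutte} we may thus assume that $G$ is infinite and $3$-connected. By Zorn's lemma we may assume that adding any edge to $G$ creates an $O$ minor. We show that $G\in\U$.

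First, let $S$ be the separator of a separation of order $3$ with at least two vertices outside $S$ on each side. Then $S$ is a clique. Indeed, each side contains $3$-fans to $S$ from two vertices, and hence a cycle. Three disjoint paths from this cycle to $S$ let us contract that side to a triangle on $S$. So making $S$ complete yields two minors of $G$ glued along a triangle, and this graph is $O$-minor-free.

Now take the decomposition from Theorem \ref{linked}, and call an edge $e$ of the tree \emph{wide} if $|V_e|\geq4$. Each node is incident with finitely many wide edges. Otherwise infinitely many disjoint sets $C_e$ would have four common neighbours, giving $O\preccurlyeq K_{4,6}\preccurlyeq G$. By Lemma \ref{ends}, no ray consists of wide edges. So the wide edges span finite subtrees, and the parts stay finite when we contract these. Contracting finitely many further edges, we make the root part contain at least five vertices.

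Suppose that a remaining edge $e$ has an adhesion set that is not a clique. By the above, $|C_e|=1$, and no other edge going up from the lower node of $e$ has the same adhesion set. So only finitely many such edges go up from any node. For each of them, add $C_e$ to the part below $e$ and delete the subtree above $e$. The resulting decomposition shows that $G\in\U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{octahedron}]
As in \cite{wheels}, we use graphs with red and blue edges. Let $U_0$ be empty. Obtain $U_{i+1}$ from $U_i$ by gluing infinitely many copies of every finite $O$-minor-free red--blue graph onto every clique of size at most $3$ of $U_i$, including the empty one, in every colour-preserving way. Then $U:=\bigcup_iU_i$ is countable and $O$-minor-free. Every red--blue member of $\U$ embeds in $U$ as an induced coloured subgraph, one part at a time. Given an $O$-minor-free graph $G$, colour its edges red and the edges added in Lemma \ref{intoU} blue. This shows that $G$ is an induced subgraph of the graph formed by $V(U)$ and the red edges of $U$.
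\end{proof}

\section{Patches and Crossings}

We now extract from the existence of a universal graph a property of finite graphs.

\begin{definition}
A \emph{patch} is a finite graph $T$ with four distinct \emph{roots} $r_1,r_2,r_3,r_4$ such that $T$ can be drawn in a disc with the roots on the boundary in this order, and $T$ has tree-width at most $4$ after the roots are made pairwise adjacent.
\end{definition}

If $F$ is a finite graph with four distinct specified vertices $r_1,\ldots,r_4$, we put $F^\times:=F+r_1r_3+r_2r_4$. In writing $F\cup T$ for a patch $T$, we assume that the common vertices of $F$ and $T$ are exactly the roots.

\begin{lemma}\label{cross}
Let $X$ be finite and let $\G$ be $\Forb(X;\preccurlyeq)$ or $\Forb(X;\unlhd)$. Suppose that $\G$ has a $\unlhd$-universal member $\Gamma$. If $F\cup T\in\G$ for all patches $T$, then $F^\times\in\G$.
\end{lemma}

Forcing crossings by uncountably many triangulations is an idea from \cite{pach,huynh,lehner}. Here the triangulations have tree-width $4$.

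\begin{proof}
Let $\alpha\in\{1,2\}^\N$ take both values infinitely often. To build the graph $T_\alpha$, start with the cycle $r_1r_2r_3r_4$ and put $x:=r_1$ and $y:=r_2$. In step $i$, add a new vertex adjacent to $x$ and $y$. If $\alpha(i)=1$, join it also to $r_4$ and let it be the new $x$. Otherwise join it also to $r_3$ and let it be the new $y$. The vertex of step $i$ is the only common neighbour of the current $x$ and $y$ that has not been added before. Thus $T_\alpha$ with its labelled roots determines $\alpha$.

The graph $T_\alpha^n$ obtained after $n$ steps is a patch. It triangulates the annulus between $r_1r_2r_3r_4$ and the induced cycle $xyr_3r_4$, and all its triangles are faces. Contract the connected graph $T_\alpha-T^n_\alpha$ to a vertex, obtaining $T^*$. Adding to $T^*$ a vertex adjacent to the roots gives a plane triangulation with no separating triangle, which is $4$-connected. This has two consequences.
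\begin{itemize}
\item[(i)] If $|Z|\leq3$, then each component of $T_\alpha-Z$ contains a root.
\item[(ii)] If we add to $T_\alpha$ a new path between two non-adjacent vertices $u,v$, then the resulting graph links $r_1r_3|r_2r_4$.
\end{itemize}
For (i), take $n$ large. For (ii), take $n$ with $u,v\in T^n_\alpha$ and apply Theorem \ref{twopaths} to $T^*+uv$, which has too many edges to be drawn in a disc as described there.

Every finite subgraph of $F\cup T_\alpha^\parallel$ lies in $F\cup T$ for some patch $T$. Hence $F\cup T_\alpha^\parallel\in\G$, and we may choose a topological embedding of it in $\Gamma$. As $\Gamma$ is countable, there are $\alpha\neq\beta$ whose embeddings agree on the vertices of $F$ and on the paths representing its edges. Let $F'\subseteq\Gamma$ be this common subdivision of $F$, and let $U$ be $\Gamma^\infty$ with the vertices of $F'$ other than the roots deleted. By Lemma \ref{thick}(1), we may regard $T_\alpha$ and $T_\beta$ as subgraphs of $U$ with the same roots.

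Suppose that $U$ does not link $r_1r_3|r_2r_4$. By (ii), the neighbours in $T_\beta$ of any component of $T_\beta-V(T_\alpha)$ form a clique of $T_\alpha$, so there are at most three of them. By (i) for $T_\beta$, there is no such component. By (ii) again, $T_\beta\subseteq T_\alpha$. Symmetry gives $T_\alpha=T_\beta$, contradicting $\alpha\neq\beta$.

So $U$ links $r_1r_3|r_2r_4$. By Lemma \ref{thick}(2) we can extend $F'$ to a subdivision of $F^\times$ in $\Gamma$. Hence $F^\times\in\G$.
\end{proof}

\begin{definition}
A finite graph $X$ is \emph{stable} if, whenever $X\preccurlyeq F^\times$, there is a patch $T$ with $X\preccurlyeq F\cup T$.
\end{definition}

By Lemma \ref{cross}, Theorem \ref{main}(1) follows from the next result, whose proof takes up Sections \ref{complexes} and \ref{twisting}.

\begin{theorem}\label{stable}
Every stable graph is planar and has tree-width at most $4$.
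\end{theorem}

The idea is to replace two parallel edges of a plane graph by a patch as if they crossed. A planar minor cannot make full use of both the patch and its twisted surroundings. In effect this performs a flip, dual to the diagonal flips of triangulations, and flips simplify every planar graph. To keep track of the parts of $X$ behind separators of size $3$, we work with hypergraphs.

\section{Complexes and Frames}\label{complexes}

A \emph{complex} $K$ is a finite set of vertices with a set of \emph{hyperedges}, each of which is an \emph{edge} (two vertices) or a \emph{triple} (three vertices). Finite graphs are complexes. We write $K+S$ for $K$ with the hyperedge $S$ added; if $|S|\leq1$, nothing is added. The \emph{shadow} $\partial K$ is the graph on $V(K)$ in which each hyperedge is made a clique. Paths, components, linking and planarity in $K$ refer to $\partial K$. We call $K$ \emph{thin} if $\partial K$ has tree-width at most $4$. The \emph{incidence graph} $I(K)$ is the bipartite graph joining each hyperedge to its vertices.

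We say that $K$ is a \emph{minor} of a complex $L$, and write $K\preccurlyeq L$, if there are disjoint non-empty connected sets $V_x\subseteq V(L)$ for $x\in V(K)$ such that each hyperedge $h$ of $K$ has a \emph{witness}: a hyperedge of $L$ meeting $V_x$ for all $x\in h$. This relation is transitive. For a graph $X$ we have $X\preccurlyeq L$ if and only if $X\preccurlyeq\partial L$.

A \emph{cell} is a subset of a hyperedge or a set of at most one vertex. A complex is a \emph{sum} of finitely many complexes if it is their union and their vertex sets form a tree-decomposition in which each adhesion set is a cell of both adjacent summands. Sums and minors of thin complexes are thin.

For a class $\C$ of complexes, let $\langle\C\rangle$ consist of all minors of sums of thin complexes and copies of members of $\C$. This class is closed under minors and sums. Indeed, suppose that $K_1\preccurlyeq L_1$ and $K_2\preccurlyeq L_2$ meet in a common cell. Each $L_i$ has a cell with one vertex in the branch set of each common vertex, and gluing along these cells gives a sum containing $K_1\cup K_2$ as a minor.

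\begin{lemma}\label{split}
Let $K$ be a planar complex in which some set $Z_0$ of at most three vertices separates two vertices. Then there is $Z\subseteq Z_0$ such that $K+Z$ is a sum of two planar complexes which have fewer vertices than $K$ and whose incidence graphs are minors of $I(K)$.
\end{lemma}

\begin{proof}
Let $Z\subseteq Z_0$ be minimal separating the two vertices, and let $C_1,C_2$ be the components of $\partial K-Z$ containing them. Both have neighbourhood $Z$. Take the subcomplexes of $K+Z$ induced on $C_1\cup Z$ and on $V(K)\setminus C_1$. In the incidence graph of the first, the node $Z$ can be obtained by contracting $C_2$ together with the hyperedges meeting it. Its shadow is planar, since we can contract $C_2$ in $\partial K$ and replace the resulting vertex of degree at most $3$ by a clique on its neighbours. For the second complex use $C_1$ in the same way.
\end{proof}

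\begin{lemma}\label{local}
If all planar minors of members of $\C$ lie in $\langle\D\rangle$, then all planar members of $\langle\C\rangle$ lie in $\langle\D\rangle$.
\end{lemma}

\begin{proof}
Let $K$ be a planar minor of a sum $L$ of thin complexes and members of $\C$. We use induction on $|V(K)|$, and then on the number of summands. For one summand there is nothing to prove. Otherwise write $L=L_1\cup L_2$, where $L_1$ and $L_2$ are smaller sums meeting in a common cell $S$.

If both $V(L_1)\setminus S$ and $V(L_2)\setminus S$ include a branch set, apply Lemma \ref{split} to the set $Z_0$ of vertices whose branch sets meet $S$. As $S$ is a cell, $K+Z\preccurlyeq L$. So both summands of $K+Z$ lie in $\langle\D\rangle$ by induction, and then so does $K$. Otherwise we may assume that all branch sets meet $L_1$. Their intersections with $L_1$ show that $K\preccurlyeq L_1$, again because $S$ is a cell, and induction applies.
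\end{proof}

The \emph{weight} of a finite graph $G$ is
$$w(G):=\sum_{v\,:\,d(v)\geq3}(d(v)-1).$$
When we speak of the weight $w(K)$ of a complex, we always mean $w(I(K))$. The weight of a graph is unchanged by subdivision and does not increase under deletion or contraction. Moreover:
\begin{itemize}
\item[$(\dagger)$] If $H$ is a minor of a connected graph $G$, both have minimum degree at least $2$, and $w(H)=w(G)$, then $G$ is a subdivision of $H$.
\end{itemize}
To see this, note that a minimal subgraph of $G$ with an $H$ minor has minimum degree at least $2$. It is therefore all of $G$, or else it would have smaller weight. Its branch sets induce trees, and contracting a tree with two vertices of degree at least $3$ in $G$ would lower the weight.

A \emph{frame} is a finite connected planar triangle-free graph of minimum degree at least $3$. For a frame $J$ we define a complex $J^\Delta$. Subdivide each edge of $J$ twice, and for $u\in V(J)$ let $P_u$ be the set of new vertices adjacent to $u$. Then delete each $u$ of degree $3$ and add $P_u$ as a triple. The graph $I(J^\Delta)$ is a subdivision of $J$, so $w(J^\Delta)=w(J)$.

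\begin{lemma}\label{frames}
Every planar minor $K$ of a complex $L$ lies in $\langle J^\Delta:J\text{ a frame},\ w(J)\leq w(L)\rangle$. If $I(L)$ is connected and has minimum degree at least $2$, then we only need those $J$ for which $w(J)<w(L)$ or $I(L)$ is a subdivision of $J$.
\end{lemma}

\begin{proof}
Fix branch sets and witnesses. For each hyperedge $g$ of $L$, consider the shadow of the hyperedges witnessed by $g$, a graph on at most three vertices. If it is a triangle, take its vertex set as a triple, and otherwise take its edges. This defines a complex $K'$ on $V(K)$ with $K\preccurlyeq K'$ and $\partial K'=\partial K$. The graph $I(K')$ is a minor of a subdivision of $I(L)$: add the node $g$ to $V_x$ if $g$ has two vertices in $V_x$, or if its graph is a path of length $2$ with middle vertex $x$.

Split $K'$ by Lemma \ref{split} as often as possible. It suffices to treat a resulting piece $H$ that is not thin. Then $\partial H$ is planar and $4$-connected, and $I(H)$ is a minor of a subdivision of $I(L)$. Delete all edges of $H$ that lie in a triple. Then, as long as three edges form a triangle, replace them by a triple. The old complex is a minor of the new one, and the shadow does not change. Each such replacement lowers the weight, since the triple contributes $2$ and each of its vertices was in at least three hyperedges and loses one.

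Every triangle of $\partial H$ bounds a face, so $I(H)$ is planar. A vertex of $H$ in at most two hyperedges lies in two triples that meet only in this vertex. Let $J$ be obtained by suppressing the nodes of degree $2$ in $I(H)$. The edges of $J$ then correspond to edges of $H$, to vertices in exactly two triples and no other hyperedge, and to incidences between triples and the remaining vertices. In particular, $J$ is simple and has minimum degree at least $3$.

Consider a triangle of $J$. If none or one of its nodes is a triple, it comes from a triangle of edges or from an edge inside a triple, and we have removed these. If exactly two are triples, they share a vertex of degree $2$ in $I(H)$ and a second vertex, which is impossible. If all three are triples, then their three shared vertices have at most three further neighbours in total. By $4$-connectivity, $H$ then has at most six vertices, and being planar it is thin. So there is no triangle, and $J$ is a frame.

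We have $H\preccurlyeq J^\Delta$. For a vertex $x$ of $H$ that is a node of $J$, take as branch set $P_x$, together with $x$ if its degree is at least $4$, and with the vertex of $P_t$ on the edge $tx$ for each triple $t\ni x$. For any other vertex, take the two new vertices on the corresponding edge of $J$.

Finally, $w(J)=w(H)\leq w(L)$. If equality holds, then no triangle was replaced, and $(\dagger)$ gives the second assertion.
\end{proof}

We also need the following form of Menger's theorem.

\begin{lemma}\label{menger}
Let $a,b,c,d$ be vertices of a complex $M$, not necessarily distinct, such that there are no two disjoint paths from $\{a,b\}$ to $\{c,d\}$. Then $M=M'\cup M''$, where $M'$ contains $a,b$, $M''$ contains $c,d$, and the two have exactly one common vertex $z$. Moreover, each of $M'+\{a,b,z\}$ and $M''+\{c,d,z\}$ is a minor of $M+S$ for some set $S$ of at most three of $a,b,c,d$.
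\end{lemma}

\begin{proof}
If there is no path from $\{a,b\}$ to $\{c,d\}$, put $z:=a$. Otherwise let $z$ lie on all these paths. Let $M''$ be induced by $z$ and the components of $\partial M-z$ meeting $\{c,d\}$, and let $M'$ be induced by $z$ and the other components. In the first case the last assertion is clear. In the second, take a path from $\{a,b\}$ to $\{c,d\}$ and contract its segment after $z$, or before $z$, respectively.
\end{proof}

\section{Forbidden Minors -- Negative Results}\label{twisting}

A \emph{site} in a complex $L$ is a pair $(A,Y)$ of subcomplexes with union $L$ and exactly four common vertices $a,b,c,d$, its \emph{roots}, with two properties. Each of $\partial A$ and $\partial Y$ can be drawn in a disc with $a,b,c,d$ on the boundary in this order. And $Y$ is thin after its roots are made pairwise adjacent.

Given a site and a patch $T$, rename the vertices $a,b$ of $Y$ as $a',b'$, obtaining $Y'$. Identify the roots $r_1,r_2,r_3,r_4$ of $T$ with $a',b',a,b$, and put $W:=Y'\cup T$. We call $A\cup W$ a \emph{twist} of $L$ at this site. With a new vertex $o$, we also define two complexes with two triples each:
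$$B:=\bigl\{\{a,b,o\},\{c,d,o\}\bigr\},\qquad B':=\bigl\{\{a,c,o\},\{b,d,o\}\bigr\}.$$

\begin{lemma}\label{twist}
Every planar minor $K$ of a twist $A\cup W$ lies in $\C:=\langle A\cup B,\ A\cup B'\rangle$.
\end{lemma}

\begin{proof}
Gluing the discs of $Y'$ and $T$ along an arc from $a'$ to $b'$ draws $\partial W$ in a disc with $b,a,c,d$ on the boundary in this order. Thus:
\begin{itemize}
\item[(a)] $A$ does not link $ac|bd$, and $W$ does not link $ad|bc$.
\end{itemize}
Adding $o$ to the branch set of a suitable root shows:
\begin{itemize}
\item[(b)] $A+S\preccurlyeq A\cup B$ for every set $S$ of at most three roots.
\end{itemize}
Next, $\partial W$ still has tree-width at most $4$ after any one of the following changes:
\begin{itemize}
\item[(c1)] adding all edges between roots except one of $ac,ad,bc,bd$;
\item[(c2)] adding all edges between roots and then identifying two roots;
\item[(c3)] adding a new vertex $z$, the triangles $abz$ and $cdz$, and one of the edges $ad,bc$.
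\end{itemize}
By the tree-width conditions on $T$ and $Y$, it suffices to check this with $\partial W$ replaced by the two cliques $\{a,b,a',b'\}$ and $\{a',b',c,d\}$. In (c1) we get a non-complete graph on six vertices, and in (c2) a graph on five. In (c3) with the edge $ad$, use the parts $\{b,a,a',b',z\}$, $\{a,d,a',b',z\}$ and $\{c,d,a',b',z\}$. The edge $bc$ is symmetric.

Fix branch sets $V_x$ and witnesses for $K$. Adding isolated vertices to $K$, we may assume that every root lies in a branch set. We cut $K$ into two complexes $K_0\preccurlyeq A$ and $K_1\preccurlyeq W$. The vertices of $K_0$ are the components in $\partial A$ of the sets $V_x\cap V(A)$, and those of $K_1$ are the components in $\partial W$ of the sets $V_x\cap V(W)$. Each hyperedge $h$ of $K$ goes to a side containing its witness, where it joins, for each $x\in h$, a component of $V_x$ that meets the witness. In both complexes we write $a,b,c,d$ for the vertices containing the roots; these may coincide. We recover $K$ by identifying, for each root, the corresponding vertices of $K_0$ and $K_1$.

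\step{Case 1: $K_1$ has no two disjoint paths from $\{a,b\}$ to $\{c,d\}$, or none from $\{a,c\}$ to $\{b,d\}$.}

Assume the former; the latter is the same with $B'$ in place of $B$. Write $K_1=M'\cup M''$ as in Lemma \ref{menger}. By (c1), both $M'+\{a,b,z\}$ and $M''+\{c,d,z\}$ are thin. In $A\cup B$, rename $o$ as $z$ and identify those of $a,b,c,d,z$ that coincide in $K_1$. A vertex of $K_1$ lying in both $\{a,b\}$ and $\{c,d\}$ must be $z$, so each identified set is connected in $B$. The result is therefore a minor of $A\cup B$. Its sum with the two thin complexes contains $K$ as a minor, so $K\in\C$.

\smallskip
If Case 1 does not apply, then by (a) the two pairs of paths join $a$ to $c$ and $b$ to $d$, and $a$ to $b$ and $c$ to $d$. In particular $a,b,c,d$ are distinct in $K_1$, and
\begin{itemize}
\item[(d)] $K_1$ links $ac|bd$ and $ab|cd$.
\end{itemize}
Let $Z$ be the set of vertices of $K_0$ that contain a root.

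\step{Case 2: $|Z|\leq3$.}

Then $K$ is contained in the sum of $K_0+Z$ and the complex obtained from $K_1$ by identifying the roots as in $K_0$ and adding $Z$. The first summand lies in $\C$ by (b), and the second is thin by (c2).

\step{Case 3: $|Z|=4$.}

Now $K=K_0\cup K_1$, and the two sides meet in $Z$. For a component $D$ of $\partial K_0-Z$, let $K_D$ consist of $D\cup N(D)$ and the hyperedges meeting $D$. If $|N(D)|\leq3$, then $K_D+N(D)\in\C$ by (b). Let $K_0^*$ arise from $K_0$ by deleting each such $D$ and adding $N(D)$. It suffices to show that $K^*:=K_0^*\cup K_1$ lies in $\C$. As in Lemma \ref{split}, $K^*$ is planar. Also, $K_0^*$ does not link $ac|bd$, by (a) and because two disjoint paths cannot use the same hyperedge.

If $V(K_0^*)=Z$, then $ac$ or $bd$ is not an edge of $\partial K_0^*$, and $K^*$ is thin by (c1).

Otherwise $\partial K_0^*-Z$ has a component $D$ with $N(D)=Z$. Since $ac|bd$ is not linked, $D$ is the only component, and neither $ac$ nor $bd$ is an edge of $\partial K_0^*$. Apply Lemma \ref{tree} in $\partial K^*$ to the trees whose leaves are $a,b,c,d$ and whose other vertices lie in $D$. There is at least one such tree. By (d), the pairing provided by the lemma is always $ad|bc$. Hence no such tree links $ad|bc$, and $ad$ and $bc$ are not both edges of $\partial K_0^*$.

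Let $M$ arise from $K_D$ by replacing each triple $\{a,d,x\}$ or $\{b,c,x\}$ with the two edges at $x$ that it contains. Then $\partial M$ has no edge between $\{a,b\}$ and $\{c,d\}$. Two disjoint paths from $\{a,b\}$ to $\{c,d\}$ in $M$ would link $ad|bc$, and both would meet $D$. Together with a path in $D$ between them, they would form a tree that we have just excluded. So Lemma \ref{menger} gives $M=M'\cup M''$ with a common vertex $z$. We have $z\in D$, because any two roots are joined by a path through $D$. In each replaced triple we must have $x=z$.

Thus $K^*$ is contained in a sum of three complexes. Two of them are $M'+\{a,b,z\}$ and $M''+\{c,d,z\}$, which lie in $\C$ by (b). The third consists of $K_1$, the hyperedges of $K_0^*$ inside $Z$, the replaced triples, and $\{a,b,z\}$ and $\{c,d,z\}$. It is thin by (c3).
\end{proof}

For a frame $J$, put $g(J):=0$ if some plane drawing of $J$ has a vertex of degree $3$ on a face of length $4$, and $g(J):=1$ otherwise. Let
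$$h(J):=2w(J)+g(J)\qquad\text{and}\qquad\K_k:=\langle J^\Delta:J\text{ a frame},\ h(J)<k\rangle.$$

\begin{lemma}\label{site}
For every frame $J$ there is a site in $J^\Delta$ such that all planar minors of all twists at this site lie in $\K_{h(J)}$.
\end{lemma}

\begin{proof}
Put $k:=h(J)$. By Lemmas \ref{twist} and \ref{local}, it suffices to find a site such that all planar minors of $A\cup B$ and of $A\cup B'$ lie in $\K_k$. By Lemma \ref{frames}, this holds for each of these complexes whose weight is less than $w(J)$.

Draw $J$ in the plane, with a vertex of degree $3$ on a face of length $4$ if possible. Faces of length $4$ and $5$ are bounded by cycles, and there are no shorter faces. We claim that if $g(J)=1$, then some edge on a face of length $5$ has both ends of degree $3$. Otherwise give each vertex the charge $d(v)-4$ and each face its length minus $4$, and let each vertex of degree $3$ take $\frac13$ from the face at each of its corners. Faces of length $4$ lose nothing, faces of length $5$ lose at most $\frac23$, and longer faces lose at most a third of their length. So all charges become non-negative, although their sum is $-8$ by Euler's formula. This proves the claim, and one of the following cases applies.

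\step{Case 1: There is a face $upqs$ of length $4$ with $d(u)=3$ and $d(p),d(s)\geq4$.}

Let $Y$ be the part of $J^\Delta$ that runs around this face. It consists of the triple $P_u$, the triple $P_q$ if $d(q)=3$, and the edges of $J^\Delta$ that come from the boundary of the face. Let $A$ be the rest. The roots are, in cyclic order, the vertex of $P_u$ not on this boundary, then $p$, then $q$ or the vertex of $P_q$ not on this boundary, and then $s$. This is a site: the non-roots of $Y$ can be eliminated one at a time, each having at most three neighbours when it is deleted and they are made adjacent.

Replace $Y$ by $B$ or $B'$. If $d(q)=3$, the number of triples is unchanged, while $p$ and $s$ each lose one hyperedge. If $d(q)\geq4$, we gain one triple, while $p$, $q$ and $s$ each lose one hyperedge. So the weight drops by $2$ or by $1$, and we are done.

\step{Case 2: An edge $uv$ with $d(u)=d(v)=3$ lies on a face $f$ of length $4+g(J)$.}

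Let $Y$ consist of $P_u$, $P_v$ and the edge between them, and let $A$ be the rest. Name the four outer vertices $a,d\in P_u$ and $b,c\in P_v$, with $c$ and $d$ on the boundary of $f$. This is a site. The graphs $I(A\cup B)$ and $I(A\cup B')$ are connected, have minimum degree at least $2$, and have weight $w(J)$.

The graph $I(A\cup B)$ is a subdivision of the plane graph $J'$ obtained from $J$ by flipping $uv$, that is, by contracting $uv$ and splitting the new vertex in the other planar way. In $J'$ the face $f$ is shorter by one and still has a vertex of degree $3$. If $g(J)=0$, then $J'$ has a triangle and is not a frame. If $g(J)=1$ and $J'$ is a frame, then $g(J')=0$ and so $h(J')<k$. By Lemma \ref{frames}, all planar minors of $A\cup B$ lie in $\K_k$.

For $A\cup B'$, suppose first that $A$ has two disjoint paths from $\{a,b\}$ to $\{c,d\}$ and also two from $\{a,d\}$ to $\{b,c\}$. As $A$ does not link $ac|bd$, it links $ad|bc$ and $ab|cd$, and hence so does $I(A)$. The tree $I(B')$ links $ac|bd$. By Lemma \ref{tree}, $I(A\cup B')$ is not planar, so it is not a subdivision of a frame. Lemma \ref{frames} finishes this case.

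Otherwise apply Lemma \ref{menger} to $A$, say with $\{a,b\}$ and $\{c,d\}$; the other case is the same. Then $A\cup B'$ is contained in the sum of $M'+\{a,b,z\}$, $M''+\{c,d,z\}$ and $B'+\{a,b,z\}+\{c,d,z\}$, where $z$ is added to $B'$ if necessary. The last summand is thin, as it has at most six vertices and $o$ is not adjacent to $z$ unless $z$ is a root. The other two are minors of complexes $A+S$, where $S$ consists of at most three roots, and $w(A+S)\leq w(J)-2$. Lemmas \ref{frames} and \ref{local} now show that all planar minors of $A\cup B'$ lie in $\K_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $X$ be stable. Draw a subdivision of $X$ in the plane so that each edge is crossed at most once and crossing edges have no common end. By stability we can replace the crossing pairs by patches, one at a time, and keep $X$ as a minor. The final graph is planar, so $X$ is planar.

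By Lemma \ref{frames}, $X$ lies in some $\K_k$. Since the members of $\K_0$ are thin, it suffices to show that $X\in\K_{k+1}$ implies $X\in\K_k$. So let $X$ be a minor of a sum $L$ of thin complexes and complexes $J^\Delta$ with $h(J)\leq k$.

Consider a summand $J^\Delta$ with $h(J)=k$ and its site $(A,Y)$ from Lemma \ref{site}. The rest of $L$ is attached to $J^\Delta$ along cells, each of which is a cell of $A$ or of $Y$. Hence $L=L_0\cup L_1$, where $L_0$ consists of $A$ and the branches attached along cells of $A$, and $L_1$ consists of $Y$ and the other branches. These two complexes meet exactly in the roots. Rename $a,b$ as $a',b'$ in $L_1$, and let $F$ be the shadow of the resulting union. With $(r_1,r_2,r_3,r_4)=(a',b',a,b)$ we have $X\preccurlyeq\partial L\preccurlyeq F^\times$. So $X\preccurlyeq F\cup T$ for some patch $T$. The graph $F\cup T$ is the shadow of a sum with the same summands as $L$, except that $J^\Delta$ is replaced by a twist at $(A,Y)$.

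Do this in turn for all summands $J^\Delta$ with $h(J)=k$. Then $X$ is a minor of a sum of complexes whose planar minors all lie in $\K_k$, by Lemma \ref{site}. As $X$ is planar, Lemma \ref{local} gives $X\in\K_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
If $\Forb(X;\preccurlyeq)$ has a $\unlhd$-universal member, then $X$ is stable by Lemma \ref{cross}. By Theorem \ref{stable}, its tree-width is at most $4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{summary}]
By Theorem \ref{noncubic}, $X$ is cubic. So $\Forb(X;\unlhd)=\Forb(X;\preccurlyeq)$, and Lemma \ref{cross} and Theorem \ref{stable} apply.
\end{proof}

\section{Forbidden Topological Minors -- Negative Results}

It remains to prove Theorem \ref{main}(2). We use Theorem \ref{subcubic} to show that $X$ is a cubic graph up to series-parallel decorations, and then we show that this cubic graph is stable.

To \emph{reduce} a vertex of degree at most $2$ is to delete it and, if it had two neighbours, to make them adjacent. This does not change whether a graph has tree-width at least $5$, nor whether it has a given minor of minimum degree at least $3$. A finite graph of tree-width at most $2$ can be reduced to any prescribed edge.

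\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose that $X$ has tree-width at least $5$ and that $\Forb(X;\unlhd)$ has a $\unlhd$-universal member. Reduce vertices of $X$ as long as possible. The result $X_0$ has minimum degree at least $3$ and tree-width at least $5$. Each component of $X-V(X_0)$ has at most two neighbours, and if it has two, they are adjacent in $X_0$.

For an edge $e=uv$ of $X_0$, let $X_e$ be the subgraph of $X$ induced by $u$, $v$ and the components of $X-V(X_0)$ with neighbourhood $\{u,v\}$. Then $X_e$ is connected, and $X_e+e$ has tree-width at most $2$.

\step{Claim 1:} $X_0$ is cubic, and for each edge $e=uv$ of $X_0$ some edge $h_e$ of $X_e$ lies on all $u$--$v$ paths in $X_e$.

\step{Proof of Claim 1:} Put $\ell:=|V(X)|+2$. By Corollary \ref{sparse}, some $\ell$-sparse graph $G$ satisfies $G^\parallel\notin\Forb(X;\unlhd)$. Fix a subdivision of $X$ in $G^\parallel$ and identify the vertices of $X$ with its branch vertices. For each $e=uv$, choose a $u$--$v$ path $Q_e$ in the subdivided $X_e$. These paths form a subdivision of $X_0$. By Lemma \ref{thick}(3), $X_0$ is cubic and its vertices have degree $3$ in $G$.

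Let $R$ consist of the first $\ell-1$ vertices of $G$ on $Q_e$ after $u$. They have degree $2$ in $G$. The two neighbours of $u$ in $G$ that are not in $R$ are inner vertices of the other two paths $Q_{e'}$ at $u$, so the subdivided $X_e$ avoids them. Therefore every $u$--$v$ path in the subdivided $X_e$ contains all of $R$. As $|R|>|V(X)|$, some vertex of $R$ subdivides an edge of $X_e$. This edge serves as $h_e$. \hfill$\Box$

\step{Claim 2:} $X_0$ is stable.

\step{Proof of Claim 2:} Let $X_0\preccurlyeq F^\times$. As $X_0$ is cubic, $F^\times$ contains a subdivision $X_0'$ of $X_0$. If $X_0'$ avoids one of $r_1r_3$ and $r_2r_4$, take the patch consisting of the roots and the other edge. Otherwise we may assume that $F=X_0'-r_1r_3-r_2r_4$. We may also assume that the roots are subdividing vertices of $X_0'$. To achieve this, subdivide both edges twice and use the middle edges instead; a patch for the new roots, together with the four outer edges, is a patch for the old roots.

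In $X$, replace each edge $h_e$ by a copy of the path representing $e=uv$ in $X_0'$, with the end corresponding to $u$ on the side of $u$. This gives a subdivision of $X$ that contains the edges $r_1r_3$ and $r_2r_4$. Delete these two edges and call the result $F_1$. Since $X\unlhd F_1^\times$, Lemma \ref{cross} gives a patch $T$ with $X\unlhd F_1\cup T$. In particular, $X_0\preccurlyeq F_1\cup T$.

We reduce $F_1\cup T$ to $F\cup T$. The components of $X-V(X_0)$ with at most one neighbour can be reduced away. For $e=uv$, let $x$ be the end of $h_e$ in the component $H$ of $X_e-h_e$ containing $u$. If $x=u$, then $H$ has tree-width at most $2$ and reduces to $u$. Otherwise $H+ux$ is a minor of $X_e+e$, so $H$ reduces to the edge $ux$. Then $x$ has degree $2$, and we reduce it too. Doing this at both ends of every $e$ leaves $F\cup T$. As $X_0$ has minimum degree $3$, it follows that $X_0\preccurlyeq F\cup T$. \hfill$\Box$

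\smallskip
By Theorem \ref{stable}, $X_0$ has tree-width at most $4$, a contradiction.
\end{proof}

\end{document}
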